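\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\add}{\mathsf{add}\hspace{.01in}}
\newcommand{\Fac}{\mathsf{Fac}\hspace{.01in}}
\newcommand{\Sub}{\mathsf{Sub}\hspace{.01in}}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\gdom}[1]{{#1}\operatorname{-domdim}}

\begin{document}
\title[Tilting modules and relative dominant dimension]{Tilting modules and relative dominant dimension: a short proof}
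\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adachi--Tsukamoto which characterizes, by tilting modules, the dominant dimension of an artin algebra with respect to an injective module of projective dimension at most one. The main implication is deduced from a single vanishing of $\Tor$, in place of an induction on minimal approximations. No structure theorem of tilting theory is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Several homological conditions on an algebra can be read off from its tilting modules. Crawley-Boevey--Sauter \cite{CBS17} recognized Auslander algebras, among algebras of global dimension two, by a tilting module which is generated and cogenerated by projective-injective modules. Nguyen--Reiten--Todorov--Zhu \cite{NRTZ19} showed that in general such a module detects dominant dimension at least two, and Pressland--Sauter \cite{PS22} treated higher dominant dimension.

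Adachi--Tsukamoto replaced the projective-injective modules by an injective module $I$ with $\pd I\le 1$. Let $\Sub^{m}(I)$ and $\Fac_{m}(I)$ consist of the modules admitting, respectively, $m$ steps of a coresolution and $m$ steps of a resolution by $\add I$, and write $\gdom{I}A\ge m$ for $A\in\Sub^{m}(I)$ (see Definition \ref{def-subfac}). The aim of this paper is to simplify the proof of their main theorem.

\begin{theorem}[{\cite[Theorem 3.10]{AT21}}; see Theorem \ref{thm-main}]\label{thm-intro}
Let $I$ be an injective module over an artin algebra $A$ with $\pd I\le 1$, and let $n\ge 0$. Then $\gdom{I}A\ge n+1$ holds exactly when, for some $($equivalently, every$)$ $0\le d\le\min\{\id A,n+1\}$, there is a unique basic tilting module of projective dimension $d$ in $\Fac_{d}(I)\cap\Sub^{n+1-d}(I)$.
\end{theorem}

The difficulty is to pass from such a tilting module $T$ back to $A$. In \cite{AT21}, one first obtains $I\in\add T$ from Miyashita's theorem on the number of summands of a tilting module \cite{M86}. One then takes an $\add T$-coresolution of $A$ by minimal approximations, known to have length $d$, and proves by induction that its first $d$ terms lie in $\add I$ \cite[Proposition 3.5(2)]{AT21}. The extension of the theorem by Cruz--Psaroudakis \cite[Section 3]{CP23} quotes that proposition for this step.

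We argue differently. Going $d$ steps back along an $\add I$-resolution of $T$ gives a module $L\in\Sub^{n+1}(I)$ with $\pd L\le 1$. Let $S$ be the sum of the simple modules which do not embed in $I$. We have to show that $N=\Ext_{A}^{j}(S,A)$ is zero for $j\le n$. One long exact sequence shows that $\Tor^{A}_{*}(-,N)$ vanishes on $L\oplus I$. It therefore vanishes on $T$, and then on $A$, which means that $N=0$. This argument (Proposition \ref{prop-key}) treats all $d$ at once. It uses neither approximations, nor $I\in\add T$, nor the self-orthogonality of $T$.

Two of its ingredients are borrowed. Going back along the resolution is the method of \cite[Section 2]{PS22} for projective-injective $I$. There $L$ is projective, and a count of summands gives $A\in\add(L\oplus I)$; the vanishing of $\Tor$ replaces this conclusion, which is not available in our setting. Applying $\Ext_{A}^{j}(S,-)$ to a projective resolution of length one is familiar from the proof of the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH93}. For the other implication we use the known construction by cosyzygies \cite{CX16,PS22,IZ19,AT21}, and uniqueness rests, as in \cite{AT21}, on self-orthogonality. The auxiliary lemmas are known, but we prove all of them, so that only basic homological algebra and the Krull--Schmidt theorem are assumed.

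\subsection*{Notation}
We fix a non-zero artin algebra $A$. Unless stated otherwise, modules belong to the category $\mod A$ of finitely generated right $A$-modules. The direct summands of finite direct sums of copies of $M$ form the subcategory $\add M$. Projective and injective dimension are written $\pd$ and $\id$, and $\Ext_{A}^{j}=0$ for $j<0$.

\section{Relative dominant dimension}
This section contains the definition of relative dominant dimension and two elementary lemmas. Let $I$ be an injective $A$-module.

\begin{definition}\label{def-subfac}
For $m\ge 1$, a module $X$ belongs to $\Sub^{m}(I)$, respectively $\Fac_{m}(I)$, if there is an exact sequence
\[
0\to X\to I^{0}\to\cdots\to I^{m-1},\quad\text{respectively}\quad I_{m-1}\to\cdots\to I_{0}\to X\to 0,
\]
with all $I^{i}$, $I_{i}$ in $\add I$. We put $\Sub^{0}(I)=\Fac_{0}(I)=\mod A$. The notation $\gdom{I}A\ge m$ means that $A\in\Sub^{m}(I)$.
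\end{definition}

These subcategories contain $\add I$ and are closed under finite direct sums. Let $S$ be the direct sum of the simple modules which do not embed in $I$, one from each isomorphism class. Thus $\Hom_{A}(S,I)=0$.

\begin{lemma}\label{lem-sub}
Let $0\to X\to E^{0}\to E^{1}\to\cdots$ be a minimal injective coresolution. For $m\ge 0$, the following are equivalent.
\begin{itemize}
\item[(a)] $X\in\Sub^{m}(I)$.
\item[(b)] $\Ext_{A}^{j}(S,X)=0$ for all $j<m$.
\item[(c)] $E^{j}\in\add I$ for all $0\le j<m$.
\end{itemize}
In particular, direct summands of modules in $\Sub^{m}(I)$ lie in $\Sub^{m}(I)$.
\end{lemma}
\begin{proof}
For (a)$\Rightarrow$(b), extend the defining sequence to an injective coresolution and apply $\Hom_{A}(S,-)$. For (b)$\Rightarrow$(c), minimality gives $\Hom_{A}(S,E^{j})\cong\Ext_{A}^{j}(S,X)=0$. So every simple submodule of $E^{j}$ embeds in $I$, and $E^{j}\in\add I$. The implication (c)$\Rightarrow$(a) is immediate.
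\end{proof}

For $\Fac_{d}(I)$ we need two facts. The second is a case of \cite[Proposition 2.4]{AT21}, proved here without approximations.

\begin{lemma}\label{lem-fac}
Let $d\ge 0$.
\begin{itemize}
\item[(1)] If $\pd X\le d$ and $Y\in\Fac_{d}(I)$, then $\Ext_{A}^{i}(X,Y)=0$ for all $i\ge 1$.
\item[(2)] If $\pd I\le 1$, then direct summands of modules in $\Fac_{d}(I)$ lie in $\Fac_{d}(I)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Take an exact sequence $0\to K\to I_{d-1}\to\cdots\to I_{0}\to Y\to 0$ with terms $I_{k}\in\add I$. These are injective, so $\Ext_{A}^{i}(X,Y)\cong\Ext_{A}^{i+d}(X,K)=0$.

(2) We use induction on $d$, the cases $d\le 1$ being clear. Let $d\ge 2$ and let $0\to K\to J\to Y\oplus Y'\to 0$ be exact with $J\in\add I$ and $K\in\Fac_{d-1}(I)$. The kernels $M$ of $J\to Y$ and $M'$ of $J\to Y'$ satisfy $M\cap M'=K$ and $M+M'=J$. This gives an exact sequence $0\to K\to M\oplus M'\to J\to 0$, which splits by (1) because $\pd J\le 1\le d-1$. Hence $M$ is a summand of $K\oplus J$. By induction $M\in\Fac_{d-1}(I)$, and so $Y\in\Fac_{d}(I)$.
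\end{proof}

\section{Tilting modules and relative dominant dimension}
In this section we prove Theorem \ref{thm-intro}. We first fix the terminology.

\begin{definition}[\cite{M86}]
A module $T$ is \emph{tilting} if
\begin{itemize}
\item[(T1)] $\pd T$ is finite;
\item[(T2)] $\Ext_{A}^{i}(T,T)=0$ whenever $i\ge 1$;
\item[(T3)] there is an exact sequence $0\to A\to T^{0}\to\cdots\to T^{s}\to 0$ with all $T^{i}\in\add T$.
\end{itemize}
It is \emph{$d$-tilting} if moreover $\pd T=d$.
\end{definition}

In \cite{AT21} the sequence in (T3) is required to be minimal. This does not affect what follows: we use only its existence, and the sequence we construct is minimal.

The next proposition is the heart of the proof.

\begin{proposition}\label{prop-key}
Let $I$ be injective with $\pd I\le 1$, and let $d,m\ge 0$. If a module $T\in\Fac_{d}(I)\cap\Sub^{m}(I)$ satisfies {\rm(T3)} and $\pd T\le d+1$, then $A\in\Sub^{d+m}(I)$.
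\end{proposition}
\begin{proof}
Choose an exact sequence
\begin{equation}\label{seq-L}
0\to L\to I_{d-1}\to\cdots\to I_{0}\to T\to 0
\end{equation}
with all $I_{k}\in\add I$ (so $L=T$ if $d=0$). Splicing it with a sequence which shows $T\in\Sub^{m}(I)$, we get $L\in\Sub^{d+m}(I)$. Since $\pd I\le 1$, we have $\Ext_{A}^{2}(L,-)\cong\Ext_{A}^{d+2}(T,-)=0$. Thus $G:=L\oplus I$ lies in $\Sub^{d+m}(I)$ and has a projective resolution $0\to P_{1}\to P_{0}\to G\to 0$.

Fix $j<d+m$ and consider the left $A$-module $N:=\Ext_{A}^{j}(S,A)$. By Lemma \ref{lem-sub}, it suffices to show that $N=0$. By the same lemma, the outer terms of the exact sequence
\[
\Ext_{A}^{j-1}(S,G)\to\Ext_{A}^{j}(S,P_{1})\to\Ext_{A}^{j}(S,P_{0})\to\Ext_{A}^{j}(S,G)
\]
are zero. The natural map $P\otimes_{A}N\to\Ext_{A}^{j}(S,P)$ is bijective for $P=A$, and hence for all $P\in\add A$. Therefore $P_{1}\otimes_{A}N\to P_{0}\otimes_{A}N$ is bijective. In other words, $G$ belongs to
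\[
\mathcal{Z}:=\{X\in\mod A\mid\Tor_{i}^{A}(X,N)=0\text{ for all }i\ge 0\}.
\]
The class $\mathcal{Z}$ is closed under direct summands, and if it contains two terms of a short exact sequence, then it contains the third. So $L,I\in\mathcal{Z}$, hence $T\in\mathcal{Z}$ by \eqref{seq-L}, and hence $A\in\mathcal{Z}$ by (T3). It follows that $N\cong A\otimes_{A}N=0$.
\end{proof}

We restate the theorem in its full form.

\begin{theorem}\label{thm-main}
Let $A$ be an artin algebra, $I$ an injective $A$-module such that $\pd I\le 1$, and $n\ge 0$ an integer. The following are equivalent.
\begin{itemize}
\item[(1)] $\gdom{I}A\ge n+1$.
\item[(2)] For every $d$ with $0\le d\le\min\{\id A,n+1\}$, there is, up to isomorphism, exactly one basic $d$-tilting module in $\Fac_{d}(I)\cap\Sub^{n+1-d}(I)$.
\item[(3)] For some $d$ with $0\le d\le\min\{\id A,n+1\}$, there is, up to isomorphism, exactly one basic $d$-tilting module in $\Fac_{d}(I)\cap\Sub^{n+1-d}(I)$.
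\end{itemize}
\end{theorem}

Uniqueness will come from the classical maximality of tilting modules (cf.\ \cite{M86,AR91}), for which we include the usual argument. Put
\[
T^{\perp}:=\{Y\in\mod A\mid\Ext_{A}^{i}(T,Y)=0\text{ for all }i\ge 1\}.
\]

\begin{lemma}\label{lem-max}
Let $T$ be tilting. If $X\in T^{\perp}$, $T\in X^{\perp}$ and $\pd X<\infty$, then $X\in\add T$.
\end{lemma}
\begin{proof}
Let $Y\in T^{\perp}$. Dimension shifting along (T3) gives $\Ext_{A}^{1}(T^{0}/A,Y)=0$, so every map $A\to Y$ extends to $T^{0}$. Hence the map $f:T^{\oplus r}\to Y$ given by generators of $\Hom_{A}(T,Y)$ over the centre of $A$ is surjective. As $\Hom_{A}(T,f)$ is also surjective, (T2) shows that the kernel of $f$ lies in $T^{\perp}$.

Starting from $X_{0}=X$, we thus obtain exact sequences $0\to X_{i+1}\to T_{i}\to X_{i}\to 0$ with $T_{i}\in\add T$ for all $i\ge 0$. For $p=\pd X$, the assumption $T\in X^{\perp}$ gives $\Ext_{A}^{1}(X,X_{1})\cong\Ext_{A}^{p+1}(X,X_{p+1})=0$. So $T_{0}\to X$ splits.
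\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(2)$\Rightarrow$(3): Take $d=0$.

(3)$\Rightarrow$(1): Apply Proposition \ref{prop-key} with $m=n+1-d$.

(1)$\Rightarrow$(2): Let $0\to A\to E^{0}\to E^{1}\to\cdots$ be a minimal injective coresolution, made up of the exact sequences
\begin{equation}\label{seq-cosyz}
0\to A^{i}\to E^{i}\to A^{i+1}\to 0\qquad(A^{0}=A).
\end{equation}
By Lemma \ref{lem-sub}, $E^{0},\dots,E^{n}\in\add I$. Since $\pd I\le 1$, it follows from \eqref{seq-cosyz} that
\[
\pd A^{i}\le i\quad\text{and}\quad A^{i}\in\Fac_{i}(I)\cap\Sub^{n+1-i}(I)\qquad(0\le i\le n+1).
\]
Fix $0\le d\le\min\{\id A,n+1\}$ and let $T$ be a basic module with
\[
\add T=\add(E^{0}\oplus\cdots\oplus E^{d-1}\oplus A^{d}).
\]
Then $\pd T\le d$, and $T\in\Fac_{d}(I)\cap\Sub^{n+1-d}(I)$ by Lemmas \ref{lem-sub} and \ref{lem-fac}(2). Lemma \ref{lem-fac}(1) gives (T2), and the sequence $0\to A\to E^{0}\to\cdots\to E^{d-1}\to A^{d}\to 0$ gives (T3). So $T$ is tilting.

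If $\pd T<d$, then $d\ge 1$ and $\Ext_{A}^{1}(A^{d},A^{d-1})=0$ by Lemma \ref{lem-fac}(1). Then \eqref{seq-cosyz} splits for $i=d-1$, so $A^{d-1}$ is injective, contrary to $d\le\id A$. Hence $\pd T=d$.

Finally, let $T'$ be any basic $d$-tilting module in $\Fac_{d}(I)$. Lemma \ref{lem-fac}(1) gives $T'\in T^{\perp}$ and $T\in T'^{\perp}$. Applying Lemma \ref{lem-max} to both $T$ and $T'$, we get $\add T=\add T'$, and therefore $T\cong T'$.
\end{proof}

\begin{remark}
For $d\ge 1$, Lemmas \ref{lem-fac}(1) and \ref{lem-max} show that $I\in\add T$. So $\add T=\add(A^{d}\oplus I)$, and $T$ is the module denoted by $\mathbb{T}^{d}$ in \cite{AT21}. Proposition \ref{prop-key} also shows that condition (3) can be weakened. It is enough that, for some $0\le d\le n+1$, the subcategory $\Fac_{d}(I)\cap\Sub^{n+1-d}(I)$ contains a module of projective dimension at most $d+1$ which satisfies (T3).
\end{remark}

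\begin{thebibliography}{NRTZ19}
\bibitem[AT21]{AT21} T.~Adachi, M.~Tsukamoto, \emph{Tilting modules and dominant dimension with respect to injective modules}, Q. J. Math. \textbf{72} (2021); arXiv:1902.09185.
\bibitem[AR91]{AR91} M.~Auslander, I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991), 111--152.
\bibitem[BH93]{BH93} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Stud. Adv. Math. \textbf{39}, Cambridge University Press, 1993.
\bibitem[CX16]{CX16} H.~Chen, C.~Xi, \emph{Dominant dimensions, derived equivalences and tilting modules}, Israel J. Math. \textbf{215} (2016), 349--395.
\bibitem[CBS17]{CBS17} W.~Crawley-Boevey, J.~Sauter, \emph{On quiver Grassmannians and orbit closures for representation-finite algebras}, Math. Z. \textbf{285} (2017), 367--395.
\bibitem[CP23]{CP23} T.~Cruz, C.~Psaroudakis, \emph{Relative Auslander--Gorenstein pairs}, arXiv:2302.10704.
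\bibitem[IZ19]{IZ19} O.~Iyama, X.~Zhang, \emph{Tilting modules over Auslander--Gorenstein algebras}, Pacific J. Math. \textbf{298} (2019), 399--416.
\bibitem[M86]{M86} Y.~Miyashita, \emph{Tilting modules of finite projective dimension}, Math. Z. \textbf{193} (1986), 113--146.
\bibitem[NRTZ19]{NRTZ19} V.~C.~Nguyen, I.~Reiten, G.~Todorov, S.~Zhu, \emph{Dominant dimension and tilting modules}, Math. Z. \textbf{292} (2019), 947--973.
\bibitem[PS22]{PS22} M.~Pressland, J.~Sauter, \emph{Special tilting modules for algebras with positive dominant dimension}, Glasg. Math. J. \textbf{64} (2022), 79--105.
\end{thebibliography}

\end{document}
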